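# Characters of the simple symplectic modules with hook highest weight in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$, and let $G=\mathrm{Sp}_{2m}$, with natural module $V$. Foulle [F] expressed $\operatorname{ch}L(\omega_r)$ as an explicit alternating sum of Weyl characters. We determine
$$\operatorname{ch}L(a\omega_1+\omega_r)\qquad\text{for all } a\ge0,\ 1\le r\le m,\text{ all ranks } m\text{ and all primes } p .$$
These weights are the hook partitions $(a+1,1^{r-1})$. Foulle's theorem is the case $a=0$.

### Previous results

- The composition factors of $\Delta(\omega_r)$ are given in Premet–Suprunenko [PS] and Baranov–Suprunenko [BS]. Bodish and Tubbenhauer [BT] treat the quantum case, again for fundamental weights.
- Li and Tange [LT] determine the decomposition numbers of $\Delta(\lambda)$ when $p$ is odd and exceeds every hook length of $\lambda$. For our weights this means $a+r<p$.
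- Cavallin [C] treats $\omega_1+\omega_r$ for the spin groups with $p$ odd. He leaves type $C$ aside, because there the fundamental Weyl modules have unbounded length.
- General character formulas in terms of $p$-Kazhdan–Lusztig polynomials exist [RW], but they do not evaluate those polynomials.

To my knowledge, no explicit formula for general $m$ and $r$ was known even for $a=1$. The formulas below use only base-$p$ arithmetic.

### Notation

By Steinberg's tensor product theorem it suffices to treat $a<p$. Put
$$z=m+1+a,\qquad y=m+1-r,\qquad\text{so that}\quad m<z\le m+p,\quad 1\le y\le m .$$
Write $\lambda(z,y)=a\omega_1+\omega_r$, with Weyl module $\Delta(z,y)$ and simple character $\ell(z,y)$. Set $\ell(z,y)=0$ outside this range. Let $\varepsilon(z,y)=[\Delta(z,y):\Bbbk]$.

Let $\mathcal R$ be the character ring of $\mathrm{SL}_2$. It has the basis $\chi_y$ $(y\ge1)$, where $\chi_y$ is the Weyl character of dimension $y$. Put $\chi_0=0$. Define linear maps
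$$S_0\chi_n=\chi_{np},\qquad S_j\chi_n=\chi_{np+j}+\chi_{np-j}\quad(0<j<p).$$
Define $c_y\in\mathcal R[t]$ by
$$c_y=\chi_y\ \ (y<p),\qquad c_{np}=S_0c_n,\qquad c_{np+j}=S_jc_n+t\,c_{np-j}\quad(n\ge1,\ 0<j<p).\tag{1}$$
The $\tau_y=c_y|_{t=0}$ are the indecomposable tilting characters. They form a basis of $\mathcal R$, and $(\psi:\tau_y)$ denotes a coefficient in this basis. Since $S_j\tau_n=\tau_{np+j}$ and $c_y|_{t=-1}=\chi_y$, formula (1) computes these coefficients. Put
$$\Phi(z,y)=\sum_{y'=y}^m(\chi_{y'}:\tau_y)\big(\operatorname{ch}\Delta(z,y')-\varepsilon(z,y')\big).$$
Congruences are modulo $p$ unless stated otherwise.

**Theorem A.** For odd $p$, the difference $\Phi(z,y)-\ell(z,y)$ is as follows.

| Case | $\Phi(z,y)-\ell(z,y)$ |
|---|---|
| $y\not\equiv\pm z$ | $0$ |
| $y\equiv\pm z$ and $z\not\equiv0,1$ | $\ell(z-1,y\mp1)$ |
| $z\equiv y\equiv1$ and $y>1$ | $\ell(z-1,y-1)$ |
| $z\equiv1$, and $y\equiv-1$ or $y=1$ | $\ell(z-2,y)$ |
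| $z\equiv y\equiv0$ | $\ell(z-1,y+1)+\sum_{y'\equiv-1}(\chi_2\tau_{y'}:\tau_y)\,\ell(z-1,y')$ |

For $p=2$ we have $\ell(m+1,y)=\Phi(m+1,y)$ and
$$\ell(m+2,y)=\Phi(m+2,y)-\sum_{y'\equiv m+1}(\chi_2\tau_{y'}:\tau_y)\,\Phi(m+1,y'),$$
where the sum is over $1\le y'\le m$.

After at most $a$ substitutions, this expresses $\ell(z,y)$ through Weyl characters and the numbers $\varepsilon$. Finding those numbers is the main difficulty. Put $\varepsilon_z=\sum_y\varepsilon(z,y)\chi_y$.

Let $\mathcal A$ be the free abelian group on $\alpha_0,\alpha_1,\dots$. Define $\vartheta:\mathcal R\to\mathcal A$ by $\vartheta\chi_n=\alpha_n+\alpha_{n-1}$ for $n\ge1$. Define $\iota_z:\mathcal A\to\mathcal R$ by $\iota_z\alpha_i=\chi_y$, where $y$ is the unique integer in $[ip,(i+1)p]$ with $y\equiv\pm z\pmod{2p}$.

For $K\ge0$ with residue $K_0\in[0,p-1]$, put
$$w_K=\sum_{0\le l<\min(K,p)}t^l\mu_{K,l},\qquad g_K=\vartheta w_K+t^K\alpha_0,$$
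where
$$\mu_{K,l}=\begin{cases}-\dfrac{2t}{1-t}\,c_{K-l}&\text{if }K_0<l\le2K_0,\\[2mm] \tau_{K-l}+\dfrac{2}{1-t}\,(c_{K-l}-\tau_{K-l})&\text{otherwise.}\end{cases}$$
We write $[t^a]$ for the coefficient of $t^a$.

**Theorem B.** Let $p$ be odd, $z=m+1+a$ with $0\le a<p$, and $K=\lfloor z/p\rfloor$. Then
$$\varepsilon_z=\begin{cases}\iota_z\,[t^a]\ \dfrac{g_K-\alpha_K}{1+t}&\text{if }p\nmid z,\\[3mm] \dfrac12\,\iota_z\,[t^a]\ \dfrac{g_K+t\,g_{K-1}-2(1+t)\alpha_K}{(1+t)^2}&\text{if }p\mid z.\end{cases}$$
For $p=2$,
$$\varepsilon_{m+1}=\tau_{m+1}-\chi_{m+1},\qquad \varepsilon_{m+2}=\chi_2\tau_{m+1}+\chi_{m+2}-2\tau_{m+2}+2[t]c_{m+2}.$$

The proof also gives all other decomposition numbers of the $\Delta(z,y)$ (Lemma 5 and Section 5).

For $a=0$ we get $\varepsilon_{m+1}=\tau_{m+1}-\chi_{m+1}$, hence
$$\operatorname{ch}L(\omega_{m+1-y})=\sum_{y'\le m+1}(\chi_{y'}:\tau_y)\operatorname{ch}\Delta(\omega_{m+1-y'}).$$
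This is Foulle's formula.

**Examples.**

1. For $p=3$ and $m=5$, $\dim L(\omega_1+\omega_5)=1155-55-1=1099$.
2. For $p=2$ and $m=4$, $\dim L(\omega_1+\omega_3)=315-1-16-2\cdot26=246$.
3. Fundamental Weyl modules are multiplicity free, but $[\Delta(\omega_1+\omega_r):\Bbbk]$ is unbounded for each odd $p$. Take $K=1+p+\dots+p^s$ and $m=Kp$. By (1), $[t]c_K=\sum_{i<s}\tau_{K-2p^i}$, and each summand contains $\chi_n$ for $n=p^s-p^{s-1}+\dots\pm1$. Theorem B then gives a multiplicity of at least $2s-1$.

**Method.** We use Howe's dual pair $(\mathrm{Sp}_{2m},\mathfrak{osp}(2|2))$ on $S(V)\otimes\Lambda(V)$ [H], treated with tilting modules as in Adamovich–Rybnikov [AR], together with Kac's modules and typicality [K]. The trivial composition factor then leads to complexes of $\mathrm{SL}_2$-tilting modules with two differentials. Recursion (1) is a tilting analogue of Parker's recursions for Ext groups [P].

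## 2. Tilting modules for $\mathrm{SL}_2$

Let $H=\mathrm{SL}_2$, with natural module $U=\langle u_1,u_2\rangle$, Lie algebra basis $e,f,h$ and Frobenius kernel $H_1$. Let $\Delta_y,\nabla_y,T_y$ be the Weyl, dual Weyl and indecomposable tilting modules of highest weight $y-1$. They are zero for $y\le0$. We use the following standard facts [J, II.3, II.7, II.E].

- $T_y=\Delta_y$ for $y\le p$, and $\tau_{p+j}=\chi_{p+j}+\chi_{p-j}$ for $0<j<p$.
- $\Delta_{np}=T_p\otimes\Delta_n^{[1]}$ and $T_{np+j}=T_{p+j}\otimes T_n^{[1]}$ for $n\ge1$, $0\le j<p$.
- The $T_y$ with $0<y<2p$ are indecomposable and pairwise non-isomorphic over $H_1$.

The Casimir element $\mathsf c=(h+1)^2+4fe$ acts on $\Delta_y$ by $y^2$. Let $\operatorname{pr}_z$ be the projection to its generalized $z^2$-eigenspace, called the part of *class* $z$. On modules of class $z$, put $\Theta_z=\operatorname{pr}_{z+1}(U\otimes-)$. For odd $p$ we also have:

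- If $z\not\equiv0,-1$, then $\Theta_z$ is an equivalence. It sends $\Delta_y,T_y$ to $\Delta_{y\pm1},T_{y\pm1}$ for $y\equiv\pm z$.
- If $p\mid y$, then $U\otimes T_y=T_{y+1}$ and $\operatorname{pr}_0(U\otimes T_{y+1})=T_y^{\oplus2}$.

A module $T$ *splits through* a map $\varphi$ if $\mathrm{id}_T$ factors through $\varphi$. A map is *radical* if no nonzero module splits through it. A complex is *minimal* if its differentials are radical.

The bounded homotopy category of tilting modules is equivalent to the bounded derived category. Each bounded complex of tilting modules is the sum of a unique minimal complex and a contractible one (see [G, §2]). Let $C(y)$ be the minimal complex of $\Delta_y$.

Define an additive functor $\sigma$ on $H$-modules by
$$(\sigma N)^{[1]}=\bigoplus_{0<j<p}\operatorname{Hom}_{H_1}(T_{p+j},N)/\{H_1\text{-radical maps}\}.$$
Then $\sigma T_{np+j}=T_n$ for $n\ge0$ and $0<j<p$. The functor kills $H_1$-radical maps. It sends radical maps of tilting modules to radical maps. It commutes with duality, since composition pairs the displayed quotient perfectly with the analogous quotient of $\operatorname{Hom}_{H_1}(N,T_{p+j})$.

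**Lemma 1.** We have $c_y=\sum_it^i\operatorname{ch}C^i(y)$. Moreover, for $K\ge1$ and $0<j<p$:

(a) $\sigma C(Kp+j)\cong\bigoplus_{0\le l<K}C(K-l)[-l]$.

(b) Every nonsplit extension $0\to\Delta_{Kp+j}\to Z\to\Delta_{Kp-j}\to0$ has minimal complex $T_{p+j}\otimes C(K)^{[1]}$.

*Proof.* Clearly $C(Kp)=T_p\otimes C(K)^{[1]}$. The module $T_{p+j}\otimes\Delta_K^{[1]}$ is a summand of $U^{\otimes j}\otimes\Delta_{Kp}$, so it has a Weyl filtration. By characters it is an extension as in (b). Hence $\Delta_{Kp+j}$ is represented by the shifted cone of a chain map
$$\varphi:T_{p+j}\otimes C(K)^{[1]}\to C(Kp-j).$$
By induction, $\sigma\varphi$ maps $C(K)$ to $\bigoplus_{l\ge0}C(K-1-l)[-l]$. It is null-homotopic, because negative Ext groups and $\operatorname{Hom}(\Delta_K,\Delta_{K-1})$ vanish. So $\sigma\varphi$ is radical. Since $\sigma$ kills no summand of the source, $\varphi$ is radical and the cone is minimal. This proves the formula for $c_y$ and (a).

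It also shows that $C^1(Kp+j)$ is the sum of $T_{Kp-j}$ and modules of lower highest weight. So $\dim\operatorname{Ext}^1(\Delta_{Kp-j},\Delta_{Kp+j})\le1$. The extension above is nonsplit, because the degree $0$ term of its minimal complex is indecomposable. This proves (b). ∎

## 3. Complexes with two differentials

Let $\phi:Z\to Z'$ be a map from a module with a Weyl filtration to one with a good filtration. A *factorization* of $\phi$ is a diagram $Z\xrightarrow{i}X\xrightarrow{\pi}Z'$ with composite $\phi$ such that:

- $X$ is tilting;
- $i$ is injective, with Weyl-filtered cokernel;
- $\pi$ is surjective, with good-filtered kernel.

It is *reduced* if $\ker\pi\to\operatorname{coker}i$ is radical.

**Lemma 2.** A reduced factorization exists and is unique up to isomorphism. Every factorization is the sum of it and a tilting module with zero maps. If $\phi$ is homogeneous for an auxiliary grading, the reduced factorization can be graded.

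*Proof.* Choose an embedding $Z\to I$ and a surjection $Q\to Z'$ of the required kinds. Lifting $\phi$ to $Q$ gives a factorization through $I\oplus Q$. Removing summands that split through $\ker\pi\to\operatorname{coker}i$ makes any factorization reduced. In the graded case the splitting maps of an indecomposable summand can be chosen homogeneous, because its endomorphism ring is local.

Given two factorizations, extend $i'$ along $i$ to a map $u:X\to X'$. The map $\pi-\pi'u$ factors through $\operatorname{coker}i$, and it lifts to $X'$ because $\operatorname{Ext}^1(\operatorname{coker}i,\ker\pi')=0$. Correcting $u$ gives a morphism of factorizations. By Fitting's lemma every endomorphism of a reduced factorization is invertible, which gives uniqueness. ∎

Let $p$ be odd and $q=p-1$. A *double sequence* consists of tilting modules $X_0,\dots,X_q$ with differentials $d$ of degree $1$ and $b$ of degree $-1$, such that $db+bd=0$ on $X_k$ for $k<q$. We require that $(X,d)$ and $(X,b)$ are continued, independently, to bounded complexes of tilting modules. The homology of the first must have Weyl filtrations, and that of the second good filtrations.

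By descending induction, all kernels, images and cokernels of $d$ have Weyl filtrations. The dual statement holds for $b$. Put
$$Z_k=X_k/\ker d,\qquad Z'_k=\operatorname{im}b\subseteq X_k.$$
The sequence is *reduced* if $Z_k'\to Z_k$ is radical for all $k\le q$.

**Proposition 3.** Let $X$ be a reduced double sequence. Suppose that in each degree $l\le q$ its $d$-homology is $\Delta_{K-l}$ and its $b$-homology is $\nabla_{K-l}$. Then one of the following holds.

(i) $\sum_kt^k\operatorname{ch}X_k\equiv w_K\pmod{t^p}$.

(ii) In the least degree $k$ where these series differ, $\chi_{K-k}$ has a larger coefficient in $\operatorname{ch}X_k$ than in $[t^k]w_K$.

*Proof.* We treat each linkage class $\{\pm n\bmod 2p\}$ separately. A class contains at most two of the numbers $K-l$ with $0\le l<\min(K,p)$. If it contains two, they are $n=K'p+r$ and $n'=K'p-r$, at $l=K_0-r$ and $l=K_0+r$, where $1\le r\le K_0$. Thus the second members of pairs occur exactly for $K_0<l\le2K_0$.

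In a degree $k+1\le q$ without homology, $X_{k+1}$ is the reduced factorization of $-db:Z_k\to Z_k'$. In particular, a component vanishes before its first homology.

*Step 1: the first homology.* Renumber so that it is $\Delta_n$ in degree $0$. Then $X_0$ is a reduced factorization of a map $\Delta_n\to\nabla_n$. If that map is zero, then $X_0=T_n^{\oplus2}$, which is a discrepancy of type (ii). Otherwise $X_0=T_n$.

Starting from $T_n$, construct an infinite sequence $Y$ by successive reduced factorizations of $-db$. It agrees with $X$ before the second homology, if there is one. By Lemma 2, $Y$ has an auxiliary *grade* $\delta$ for which $Y_0$ has grade $0$ and both $d$ and $b$ have grade $1$.

Fix an indecomposable tilting module $T$, and put $\bar Y=\operatorname{Hom}(T,Y)/\mathrm{rad}$. Let $\gamma_i$ be the multiplicity of $T$ in $C^i(n)$. The complex $(Y,d)$ is a tilting coresolution of $\Delta_n$ with Weyl-filtered cokernels, so it is homotopy equivalent to $C(n)$. Thus $\bar Y$ has $\gamma_i$ classes of $d$-homology in bidegree $(k,\delta)=(i,i)$. Dually it has $\gamma_i$ classes of $b$-homology in bidegree $(i,-i)$.

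Reducedness and anticommutation show that all products of two of $d,b$ vanish on $\bar Y$. By the classification of representations of type $A$ quivers, $\bar Y$ is a sum of homogeneous *zigzags*. A zigzag has a basis $v_k$, with $k$ in an interval, in which the relations $dv_k=v_{k+1}$ and $bv_{k+1}=v_k$ alternate.

A zigzag with one basis vector carries one homology class of each kind. In a longer zigzag each end carries one class. If the left end has grade $\delta$, the possibilities are these.

- The left end is a $d$-class. A right end is then a $d$-class of grade $\delta-1$ or a $b$-class of grade $\delta$.
- The left end is a $b$-class. A right end is then a $b$-class of grade $\delta+1$ or a $d$-class of grade $\delta$.

No two classes in bidegrees $(i,\pm i)$ fit these rules. Hence every class with $i\ge1$ starts an infinite zigzag. The two classes with $i=0$ occur for $T=T_n$ and lie on a single vector. Therefore
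$$\sum_kt^k\operatorname{ch}Y_k=\tau_n+\frac2{1-t}(c_n-\tau_n).\tag{2}$$

*Step 2: a second homology $\Delta_{n'}$ in degree $2r$.* By Lemma 2, $X_{2r}=Y_{2r}\oplus X'$ with $bX'=0$ and $\operatorname{im}d\subseteq Y_{2r}$. If $\chi_{n'}$ occurs in $\operatorname{ch}X'$, we have a discrepancy of type (ii). Otherwise $\operatorname{Hom}(\Delta_{n'},X')=0=\operatorname{Hom}(X',\nabla_{n'})$. Then $X'$ splits through $Z'_{2r}\to Z_{2r}$, so $X'=0$. If this is the last degree, we are done. Assume it is not.

By (1), $T_{n'}$ occurs in $C(n)$ exactly once, in degree $1$, and all other summands in positive degrees have lower highest weight. So the weight $n'-1$ space of $Y_{2r}$ is two-dimensional. It comes from the zigzags starting at $(1,\pm1)$ and lies in grade $0$. Hence $\ker d\subseteq X_{2r}$ is graded, with the new homology in grade $0$. The dual statement holds for $b$.

We may therefore continue from $X_{2r}$ indefinitely by graded reduced factorizations. The result agrees with $X$ in the given range, and we call it $X$ again.

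The complex $(X,d)$ is the sum of its *rows*, on which $k-\delta$ is constant. Row $0$ is homotopy equivalent to $C(n)$, row $2r$ to a shift of $C(n')$, and the others are contractible. Let $\gamma_i'$ be the multiplicity of $T$ in $C^i(n')$. Then $\bar X$ has $\gamma'_i$ new classes of each kind, in bidegrees $(2r+i,\pm i)$. By the rules above, a finite zigzag with more than one vector must join an old class at $(i+1,\pm(i+1))$ to a new class of the same kind at $(2r+i,\pm i)$.

Let $\mathsf n\le\sum\gamma_i'$ be the number of zigzags joining two $d$-classes. We claim that $\mathsf n=\sum\gamma_i'$.

Let $\mathrm{Tot}$ be the sum of the rows $k-\delta\le2r$, graded by $\delta$, with differential $d+b$. It is a bounded complex, since there are finitely many zigzags in all and each meets a row in at most two vectors. Filtering by rows shows that its homology lies in grade $0$ and is an extension
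$$0\to\Delta_n\to Z\to\Delta_{n'}\to0.$$
The multiplicity of $T$ in the minimal complex of $Z$ is
$$\dim H(\overline{\mathrm{Tot}})=\sum\gamma_i+\sum\gamma_i'-2\mathsf n.$$
For $T=T_{n'}$ the two old zigzags already fill $\bar X_{2r}$. The new classes must then be their right ends, so $\mathsf n=1$. Hence $Z$ is nonsplit. By Lemma 1(b) and (1), the displayed multiplicity equals $\sum\gamma_i-\sum\gamma_i'$ for every $T$. This proves the claim, and duality gives the same for $b$-classes.

So every new class terminates an old zigzag. This subtracts $2t^{2r+1}c_{n'}/(1-t)$ from (2), as in the definition of $w_K$. ∎

## 4. Modules for $\mathfrak{osp}(2|2)$

A *$\mathfrak g$-module* is a finite-dimensional graded $H$-module $N=\bigoplus N_\zeta$ with operators $x_1,x_2$ of degree $1$ and $\partial_1,\partial_2$ of degree $-1$. Each pair must generate an exterior algebra action, and the maps
$$x:u_i\otimes v\mapsto x_iv,\qquad \partial:v\mapsto\sum_i u_i\otimes\partial_iv$$
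must be $H$-equivariant. The anticommutators on $N_\zeta$ are
$$[\partial_1,x_1]=\zeta-h,\quad[\partial_2,x_2]=\zeta+h,\quad[\partial_1,x_2]=-2f,\quad[\partial_2,x_1]=-2e .$$
Equivalently, on $U\otimes N_\zeta$,
$$\partial x+(1\otimes x)(\mathrm{flip}\otimes1)(1\otimes\partial)=\zeta+1-J,\qquad J=1+h\otimes h+2e\otimes f+2f\otimes e.\tag{3}$$
The operator $J$ acts on the factor $\Delta_{y\pm1}$ of $U\otimes\Delta_y$ by $\pm y$.

Tensor products are formed with the usual signs, the parity being $\zeta\bmod2$. There is a degree-preserving duality $N\mapsto N^\vee$ exchanging $x_i$ with $\partial_i$ and $e$ with $f$. A *truncated* module lives in degrees up to a fixed bound and satisfies those relations that involve no higher degree.

The *Kac module* $D(z,X)=\Lambda(x_1,x_2)\otimes X$ is induced from an $H$-module $X$ placed in degree $z-1$ and killed by $\partial$. The relations give
$$\partial_2\partial_1x_1x_2=z^2-\mathsf c\quad\text{on }X.\tag{4}$$
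The Casimir operator $\mathsf c-(\zeta+1)^2+2(x_1\partial_1+x_2\partial_2)$ is central and acts on $D(z,\Delta_y)$ by $y^2-z^2$. Its generalized kernel is the *atypical part* of a module, and the complement is the *typical part*.

A module is *Kac-filtered* if it is filtered by modules $D(z,\Delta_y)$. Removing the lowest degree repeatedly shows that this holds exactly when $N$ is free over $\Lambda(x_1,x_2)$ and $N/\operatorname{im}x$ has a Weyl filtration. So the property passes to summands, and the factors can be ordered by increasing $z$. We record a factor $D(z,X)$ by the symbol $[z,\operatorname{ch}X]$. The sum of these symbols is the *Kac character*.

Let $E(m)$ be the quotient of $D(m+1,\Delta_{m+1})$ by the submodule generated by $\Delta_{m+2}\subseteq U\otimes\Delta_{m+1}$, which $\partial$ kills by (3). It consists of $\Delta_{m+1}$ in degree $m$ and $\Delta_m$ in degree $m+1$. There is an exact sequence
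$$0\to E(m+1)\to D(m+1,\Delta_{m+1})\to E(m)\to0.\tag{5}$$

As *standard modules* we use either of two families:

- all $D(z,\Delta_y)$;
- for fixed $m$, the module $E(m)$ and the $D(z,\Delta_y)$ with $z>m\ge y$.

A module $N$ is *tilting* if $N$ and $N^\vee$ have standard filtrations, with $E(m)$ occurring at most once, as a submodule. It is *Kac-tilting* if $E(m)$ does not occur.

**Lemma 4.** The following hold for modules and for truncated modules.

(a) For nonzero standard modules $D,D'$ we have $\operatorname{Ext}^1(D,D'^\vee)=0$ and $\dim\operatorname{Hom}(D,D'^\vee)=\delta_{D,D'}$.

(b) Two indecomposable tilting modules whose standard filtrations begin with the same submodule are isomorphic.

(c) A nonzero truncation of an indecomposable tilting module is indecomposable.

*Proof.* (a) For two Kac modules we may assume $z\le z'$, by duality. Then $z-1$ is the lowest degree of any extension, so $\partial$ kills that degree. The claim follows from the corresponding facts for $\Delta_y,\nabla_{y'}$ and the universal property of $D$.

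For a module $N$ in degrees $\ge m$ with $H$-weights $\le m$, the space $\operatorname{Hom}(E(m),N)$ is the weight $m$ space of $N_m$. This is exact in $N$, which settles the remaining cases.

(b) By (a), the identity of the common submodule extends in both directions. The composites are not nilpotent, so they are invertible.

(c) Let $N'\subseteq N$ be formed by the standard factors that survive truncation, and let $N\to N''$ be the dual construction. By (a), $\operatorname{End}N\to\operatorname{Hom}(N',N'')$ is onto. The latter space embeds in the endomorphism ring of the truncation, because $N'$ is generated in the surviving degrees. By (a) the two have the same dimension. So that ring is a quotient of a local ring. ∎

Place $T_y$ in degree $z+1$ and induce it to $\Lambda(x_1,x_2)\otimes\Lambda(\partial_1,\partial_2)\otimes T_y$. By the PBW theorem in both orders, this module is Kac-tilting, with Kac character
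$$[z,\tau_y]+[z+1,\chi_2\tau_y]+[z+2,\tau_y].\tag{6}$$
Let $R(z,y)$ be its indecomposable summand containing the lowest degree. By Lemma 4(b), every Kac-tilting module is a sum of modules $R(z,y)$.

**Lemma 5.** For odd $p$, the Kac character of $R(z,y)$ is $[z,\tau_y]$ plus the following terms.

| Case | Further terms |
|---|---|
| $y\not\equiv\pm z$ | none |
| $y\equiv\pm z$ and $z\not\equiv0,-1$ | $[z+1,\tau_{y\pm1}]$ |
| $y\equiv z\equiv0$ | $[z+1,\tau_{y+1}]$ |
| $z\equiv-1$, $y\equiv1$, $y>1$ | $[z+1,\tau_{y-1}]$ |
| $z\equiv-1$, and $y\equiv-1$ or $y=1$ | $[z+1,\operatorname{pr}_0(\chi_2\tau_y)]+[z+2,\tau_y]$ |

*Proof.* Every nonzero submodule of $D(z,X)$ meets $x_1x_2X$. So in the first case (4) shows that $D(z,T_y)$ is isomorphic to its dual, and it equals $R(z,y)$. Conversely, (4) shows that a nonzero atypical $D(z,X)$ is never Kac-tilting, because $\partial_2\partial_1$ is injective on the highest degree of a dual Kac module. Thus an atypical Kac-tilting module involves at least two values of $z$.

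In the second and third cases, the atypical part of (6) is the stated character. It involves only $z$ and $z+1$, so it has no second summand.

For $z\equiv-1$, the atypical part of (6) is the character in the last row. A second summand must be $R(z+1,y')$ with $p\mid y'$. By the third case this forces $y=y'+1$, which proves the last row.

Finally let $y=y'+1$ with $p\mid y'$. Put $W=E(1)$, which has $U$ in degree $1$ and $\Bbbk$ in degree $2$. By the tensor identity, $W^*\otimes D(z,X)$ has the factors $D(z-2,X)$ and $D(z-1,U\otimes X)$, and similarly for dual Kac modules. So the atypical part of $W^*\otimes R(z+1,y')$ is Kac-tilting, with character $2[z,\tau_y]+2[z+1,\tau_{y'}]$. It contains $R(z,y)$, which therefore has no term at $z+2$. Hence $R(z+1,y')$ does split off from (6), and what remains is the fourth row. ∎

## 5. Howe duality and the proof of Theorem A

Let $\mathcal P$ consist of $0$ and the weights $\lambda(z,y)$. Let $\mathcal H$ be the category of finite-dimensional $G$-modules whose composition factors have highest weights in $\mathcal P$.

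We first check that $\Delta(\lambda)\in\mathcal H$ for $\lambda\in\mathcal P$. The coordinates of $\lambda(z,y)+\rho$ are $z$ and the elements of $\{1,\dots,m\}\setminus\{y\}$. A reflection in Jantzen's sum formula [J, II.8.19] acts in one of two ways.

- It lowers the absolute value of one coordinate.
- Up to signs, it replaces coordinates $u>u'$ by $u-kp$ and $u'\pm kp$, where $0<kp<u\mp u'$. Both new absolute values are less than $u$, and $|u-kp|\le m$.

So at most one new absolute value exceeds $m$, and none exceeds $m+p$. Every nonzero term of the sum formula therefore belongs to a weight in $\mathcal P$, and the assertion follows by induction.

Hence $\mathcal H$ is a highest weight category with the usual Weyl and tilting modules (compare [LT, §2]). The projective cover $P(\nu)$ in $\mathcal H$ has a Weyl filtration, with $(P(\nu):\Delta(\lambda))=[\Delta(\lambda):L(\nu)]$.

Let $\Omega=S(V)\otimes\Lambda(V)$, with commuting generators $s_i$ and anticommuting generators $\xi_i$, for $i=\pm1,\dots,\pm m$. Give $S^aV\otimes\Lambda V$ the degree $m+a$. The group $H$ acts on $\Lambda V$, commuting with $G$ [AR]. The action is given by the divided powers of
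$$f=-\sum_{i>0}\xi_i\xi_{-i},\qquad e=-\sum_{i>0}\partial_{\xi_{-i}}\partial_{\xi_i},$$
and $\Lambda^rV$ has weight $m-r$. Put
$$x_1=\sum s_i\partial_{\xi_i},\quad x_2=\sum\operatorname{sgn}(i)s_i\xi_{-i},\quad\partial_1=\sum\xi_i\partial_{s_i},\quad\partial_2=\sum\operatorname{sgn}(i)\partial_{\xi_{-i}}\partial_{s_i}.$$
These operators commute with $G$. A direct computation over $\mathbb Z$ gives the relations of Section 4.

Truncate to $\Omega'=\bigoplus_{a<p}S^aV\otimes\Lambda V$. This is a tilting $G$-module, since $\Lambda V$ is tilting [AR] and $S^aV$ is a summand of $V^{\otimes a}$ for $a<p$.

**Proposition 6.** For $\nu\in\mathcal P$, the truncated $\mathfrak g$-module $N(\nu)=\operatorname{Hom}_G(P(\nu),\Omega')$ is indecomposable and tilting. Its standard filtration begins with $E(m)$ if $\nu=0$, and with $D(z,\Delta_y)$ if $\nu=\lambda(z,y)$. Each $D(z',\Delta_{y'})$ occurs $[\Delta(z',y'):L(\nu)]$ times.

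*Proof.* We have $\operatorname{ch}\Lambda V=\sum_{s=0}^m\operatorname{ch}\Delta(\omega_s)\,\chi_{m+1-s}$. By the symplectic Pieri rule, the Weyl factors of $S^nV\otimes\Delta(\omega_s)$ are hooks or trivial. The hook $a\omega_1+\omega_r$ occurs once for each of
$$(n,s)=(a,r),\quad(a+1,r\pm1),\quad(a+2,r)$$
with $s\le m$. The trivial factor occurs for $(n,s)=(0,0)$ and $(1,1)$.

So $\Omega'\in\mathcal H$. It contains every indecomposable tilting module of $\mathcal H$, because $S^aV\otimes\Lambda^rV$ has highest weight $a\omega_1+\omega_r$. Moreover, $\operatorname{Hom}_G(\Delta(z,y),\Omega')$ has the dimension of the truncation of $D(z,\Delta_y)$, and $\Omega'^G$ has the dimension of $E(m)$.

The vectors $f^{(i)}s_1^a\xi_1\cdots\xi_r$, for $0\le i<y$, are nonzero highest weight vectors for $G$. They span $\Delta_y$ and are killed by $\partial$. The operator $x_1x_2$ is injective on their span, as one sees by setting $s_i=0$ for $i\ne1$. So they generate a copy of $D(z,\Delta_y)$, whose truncation is all of $\operatorname{Hom}_G(\Delta(z,y),\Omega')$. Likewise the nonzero vectors $f^{(i)}1$ $(i\le m)$ and $x_2f^{(i)}1$ $(i<m)$ show that $\Omega'^G=E(m)$.

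Applying $\operatorname{Hom}_G(-,\Omega')$ to a Weyl filtration of $P(\nu)$ now gives the stated filtration.

Consider the form on $\Omega'$ for which the monomials are orthogonal and $s^\alpha\xi^\beta$ has norm $\alpha!$. It is nondegenerate, and it is contravariant for both $G$ and $\mathfrak g$. Hence
$$N(\nu)^\vee\cong\operatorname{Hom}_G(\Omega',P(\nu)^\vee)\cong N(\nu),$$
so $N(\nu)$ is tilting.

Finally, $P(\nu)$ embeds in a sum of copies of $\Omega'$. So $\operatorname{End}_G(P(\nu))^{\rm op}\to\operatorname{End}_{\mathfrak g}N(\nu)$ is injective. By Lemma 4(a), both sides have dimension $\sum_\lambda[\Delta(\lambda):L(\nu)]^2$. Thus $\operatorname{End}_{\mathfrak g}N(\nu)$ is local. ∎

**Proof of Theorem A for odd $p$.** By Proposition 6 and the definition of $\Phi$,
$$\Phi(z,y)=\sum_{\nu\ne0}\big(\kappa_z(N(\nu)):\tau_y\big)\operatorname{ch}L(\nu),\tag{7}$$
where $\kappa_z$ is the $z$-component of the Kac character. By Lemma 4(b) and (c), $N(\lambda(z',y'))$ is the truncation of $R(z',y')$. Inserting Lemma 5 into (7) gives the table. ∎

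**Proof of Theorems A and B for $p=2$.** Here $N=N(\nu)$ lives in degrees $m$ and $m+1$. For $\nu=\lambda(m+2,y)$ it is $T_y$ in degree $m+1$.

Let $\nu=\omega_{m+1-y}$ with $1\le y\le m+1$, where $\omega_0=0$. By Lemma 4(c), $N_m=T_y$. In characteristic $2$ the operator $J$ is the scalar $y$ on $U\otimes T_y$, so $\partial x=m+1-y$ there.

If $\nu\ne0$, indecomposability says that $U\otimes T_y\to N_{m+1}\to U\otimes T_y$ is the reduced factorization of this scalar. So $\operatorname{coker}x$ is zero if $m+1-y$ is odd, and is $U\otimes T_y$ otherwise. Now (7) gives Theorem A.

If $\nu=0$, then $N_m=T_{m+1}$ gives $\varepsilon_{m+1}$. Further, $N_{m+1}$ is the reduced factorization of the zero map $Z\to Z^\vee$, where $Z=(U\otimes T_{m+1})/\Delta_{m+2}$. That factorization is $I\oplus I$, where $I$ is the first term of the minimal complex of $Z$. By Lemma 1,
$$\operatorname{ch}I=\chi_2\tau_{m+1}-\tau_{m+2}+[t]c_{m+2}.$$
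Then $\varepsilon_{m+2}=2\operatorname{ch}I-\operatorname{ch}Z$, as claimed. ∎

## 6. Raising the rank

From now on $p$ is odd. Then $W=E(1)$ is simple and self-dual, by (3).

The module $W\otimes E(m)$ is generated by its lowest degree $U\otimes\Delta_{m+1}$. Indeed, $x$ maps $U\otimes U\otimes\Delta_{m+1}$ to $(U\otimes\Delta_m)\oplus\Delta_{m+1}$. The first component is onto, and its kernel $U\otimes\Delta_{m+2}$ maps onto the second by contraction. The last degree is clearly in the image of $x$.

So $W\otimes E(m)$ has a submodule that is an image of $E(m+1)$, with quotient an image of $D(m+2,\Delta_m)$. Since $3(2m+1)=(2m+3)+4m$, we obtain an exact sequence
$$0\to E(m+1)\to W\otimes E(m)\to D(m+2,\Delta_m)\to0 .$$
Also, $W\otimes D(z,X)$ has the factors $D(z+1,U\otimes X)$ and $D(z+2,X)$.

Put $M(0)=\Bbbk$. Let $M(m+1)$ be the indecomposable summand of $W\otimes M(m)$ containing the one-dimensional space of weight $m+1$ and degree $m+1$. By induction $M(m)$ is tilting, and its filtration begins with $E(m)$. The other summands of $W\otimes M(m)$ are Kac-tilting. By Lemma 4, $N(0)$ is the truncation of $M(m)$.

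Following (5), assign to $E(m)$ the formal Kac character $\sum_{i\ge0}(-1)^i[m+1+i,\chi_{m+1+i}]$. Let $\kappa(m)=\sum_z[z,\kappa_z(m)]$ be the resulting Kac character of $M(m)$. Then
$$\varepsilon_z=\kappa_z(m)-(-1)^a\chi_z\qquad(z=m+1+a,\ 0\le a<p).\tag{8}$$

The module $M(m)$ is atypical. In tensor powers of $W$, weights have the parity of the degree. So $\kappa_z(m)$ involves only $\chi_y$ with $y\equiv\pm z\pmod{2p}$.

Tensoring with $W$ or $W^*$ and taking the atypical part acts on atypical Kac characters by
$$\mathsf F[z,\psi]=[z+1,\operatorname{pr}_{z+1}(\chi_2\psi)]+[z+2,\operatorname{pr}_{z+2}\psi],$$
$$\mathsf F'[z,\psi]=[z-1,\operatorname{pr}_{z-1}(\chi_2\psi)]+[z-2,\operatorname{pr}_{z-2}\psi].$$
The second terms vanish unless $z\equiv-1$ and $z\equiv1$, respectively.

**Lemma 7.** There are characters $\Pi_z$ of tilting $H$-modules such that
$$\kappa(m+1)=\mathsf F\kappa(m)-\sum_{p\mid z,\ z\ge m+2}\big([z,\Pi_z]+[z+1,\chi_2\Pi_z]\big).$$

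*Proof.* For $p\mid z$ and $\psi$ of class $0$, put
$$\mathsf X_z(\psi)=[z-1,\chi_2\psi]+[z,\psi],\qquad\mathsf Y_z(\psi)=[z,\psi]+[z+1,\chi_2\psi].$$
By Lemma 5, $\mathsf X_z(\tau_y)$ and $\mathsf Y_z(\tau_y)$ are characters of indecomposable Kac-tilting modules. The formulas for $\mathsf F$ and $\mathsf F'$ give three facts.

- $\mathsf F'\mathsf F-1$ sends $[z,\psi]$ to $\mathsf X_z(\psi)$ if $z\equiv0$, to $\mathsf X_{z+1}(\operatorname{pr}_0(\chi_2\psi))$ if $z\equiv-1$, and to $0$ otherwise.
- $\mathsf F'\mathsf Y_z(\psi)=2\mathsf X_z(\psi)$.
- $\mathsf F'$ is injective. The only case to check is $[z,\psi]+[z+1,\psi']$ with $p\mid z$. If this is killed, then $\psi'=-\chi_2\psi$ and $2\psi=0$.

Write the atypical part of $W\otimes M(m)$ as $M(m+1)\oplus R$. By (4), the degree $-1$ part of $W^*\otimes W$ generates a copy of the typical module $D(0,U)$. Hence $W^*\otimes W=\Bbbk\oplus D(0,U)$, and $W^*\otimes W\otimes M(m)$ is the sum of $M(m)$ and a Kac-tilting module.

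The module $M(m)$ has odd dimension, so it is not Kac-filtered. By Krull–Schmidt, the atypical part of $W^*\otimes(M(m+1)\oplus R)$ is therefore $M(m)\oplus R'$, where $R'$ is Kac-tilting and has the atypical part of $W^*\otimes R$ as a summand.

The character of $R'$ is $(\mathsf F'\mathsf F-1)\kappa(m)$. The characters of the $R(z,y)$ are unitriangular with respect to $z$, so all summands of $R'$ are of type $\mathsf X$. By the second and third facts, the character of $R$ is a combination of the $\mathsf Y_z(\tau_y)$. Hence all summands of $R$ are of type $\mathsf Y$. ∎

## 7. Proof of Theorem B for odd $p$

All series in this section are taken modulo $t^p$, and $q=p-1$.

### 7.1. One period of the rank

For $K\ge1$ define $\eta_K=\sum_a\eta_{K,a}t^a$, with coefficients in $\mathcal A$, by
$$\iota_{Kp+1}\eta_{K,0}=\chi_2\,\kappa_{Kp}(Kp-1),\qquad \iota_{Kp+a}\eta_{K,a}=\kappa_{Kp+a}(Kp-1)\quad(0<a<p).$$
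Put $\eta_0=\alpha_0/(1+t)$.

Fix $K\ge0$. Let $\theta:\mathcal A\to\mathcal R$ send $\alpha_i$ to $\chi_n$, where $n\in\{i,i+1\}$ has the parity of $K+1$. Thus $\iota_{(K+1)p}=S_0\theta$.

Fix $a<p$ and put $z=m+1+a$. Let $m$ increase from $Kp-1$ to $Kp+p-1$. For $K=0$, start instead at $m=0$, where $\kappa_z(0)=(-1)^a\chi_z$. Lemma 7 gives the following.

- For $Kp<z<(K+1)p$, we have $\kappa_z(m)=\iota_z\eta_{K,a}$.
- For $z=(K+1)p$, we have $\kappa_z(m)=S_0\beta_a$, where $\beta_a=\theta\eta_{K,a}-\pi_a$ and $S_0\pi_a$ is the $\Pi_z$ of that step.
- For $z>(K+1)p$, we have $\kappa_z(m)=\iota_z\big(\vartheta\beta_a+\eta_{K,a-1}-\vartheta\pi_{a-1}\big)$, and this equals $\iota_z\eta_{K+1,a}$.

Also $\eta_{K+1,0}=\vartheta\beta_0$. Put $\beta=\sum\beta_at^a$ and $\pi=\sum\pi_at^a$. The series $\pi$ has nonnegative coefficients and involves only $\chi_n$ with $n\equiv K+1\pmod2$. We have shown that
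$$\beta=\theta\eta_K-\pi,\qquad\eta_{K+1}=t\eta_K+\vartheta(\beta-t\pi).$$
With $\tilde g_K=(1+t)\eta_K$, this gives
$$\tilde g_{K+1}=t\tilde g_K+\vartheta\big(\theta\tilde g_K-(1+t)^2\pi\big).\tag{9}$$
Since $\theta\vartheta\chi_n=2\chi_n$ for $n\equiv K+1\pmod2$, it follows that
$$\theta(\tilde g_{K+1}+t\tilde g_K)=2(1+t)^2\beta.\tag{10}$$

By (8), (10) and the three cases above, **Theorem B follows once we prove $\tilde g_K=g_K$.**

By (9) and induction, $\tilde g_K=\vartheta\tilde w_K+t^K\alpha_0$ for a unique series $\tilde w_K$, with $\tilde w_0=0$. We must show that $\tilde w_K=w_K$.

### 7.2. The double sequence

**Lemma 8.** For $K\ge1$, the series $\tilde w_K$ is the character of a double sequence satisfying the hypotheses of Proposition 3.

*Proof.* Let $M_k$ be the part of $M(Kp-1)$ in degree $Kp-1+k$. It is a tilting $H$-module. By the standard filtration it has only the classes $k$ and $k-2$. By Lemma 4(c), $M_0=T_{Kp}$.

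Put $B_k=\operatorname{pr}_kM_k$. Comparing classes gives $\operatorname{pr}_{k+1}(U\otimes M_k)=\Theta_kB_k$ for $0\le k<q$. So $x$ and $\partial$ restrict to maps $\Theta_kB_k\rightleftarrows B_{k+1}$. Put
$$A_k=\Theta_{q-1}\cdots\Theta_kB_k\qquad(0\le k\le q),$$
and let $d$ and $b$ be the maps induced by $x$ and $\partial$.

*Relations.* Let $0<k<q$. The module $\Lambda^2U\otimes B_{k-1}$ has class $k-1$, which differs from class $k+1$. The map $x(1\otimes x)$ on $U\otimes U\otimes B_{k-1}$ factors through this module, so $d^2=0$. Dually $b^2=0$.

For the same reason, the flip is the identity on $\Theta_k\Theta_{k-1}B_{k-1}$. By (3), for $0\le k<q$ the map $db+bd$ on $A_k$ is therefore induced by the nilpotent endomorphism $k-J$ of $\Theta_kB_k$.

This endomorphism is natural for $H_1$-maps of $B_k$. Over $H_1$, the module $B_k$ is a sum of modules $T_y$ with $y<2p$, and $\Theta_{q-1}\cdots\Theta_k$ takes each of them to an indecomposable $H_1$-module. So $db+bd$ is $H_1$-radical, and $\sigma$ kills it.

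*Homology.* The construction of $A$ is exact, so we can compute on the standard factors. A factor $D(Kp+k,\Delta_y)$ contributes Weyl-filtered modules in degrees $k$ and $k+1$ only. The map $d$ between them is an isomorphism when $k<q$. The factor $E(Kp-1)$ contributes the translate of $U\otimes\Delta_{Kp}\to\Delta_{Kp-1}$, which is a surjection with kernel $\Delta_{Kp+q}$. Hence
$$0\to\Delta_{Kp+q}\to A_0\to\dots\to A_q$$
is exact, and its last cokernel has a Weyl filtration.

Continue it to a bounded tilting coresolution. This is homotopy equivalent to $C(Kp+q)$. Treat $b$ dually. By Lemma 1(a), $X=\sigma A$ is a double sequence with the required homology.

The same calculation gives $\sum t^k\operatorname{ch}A_k=\iota_{Kp+q}\tilde g_K$. So $X$ has character $\tilde w_K$.

*Reducedness.* Let $1\le k\le q$, and suppose a nonzero module splits through $\ker b\to A_k\to\operatorname{coker}d$. Undo the equivalence $\Theta_{q-1}\cdots\Theta_k$. We get a nonzero summand of $M_k$ that is killed by $\partial$ and has a complement containing $\operatorname{im}x$. This decomposes the truncation of $M(Kp-1)$ ending at $M_k$, contrary to Lemma 4(c). For $k=0$, the module $A_0=T_{Kp+q}$ is indecomposable and $b$ does not map onto it.

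So for every $k\le q$ the composite $db$ through $A_k$ is radical, where for $k=q$ we use the continuations. The same then holds for $X=\sigma A$. A tilting module that splits through $Z_k'\to Z_k$ would split through $db$, because $\ker b$ has a good filtration and $\operatorname{coker}d$ has a Weyl filtration. Hence $X$ is reduced. ∎

### 7.3. Excluding alternative (ii)

Call $k+n$ the *height* of $t^k\chi_n$. Put
$$w_K^0=\sum_{0\le l<K}t^l\chi_{K-l},\qquad w_K=w_K^0+(1+t)^2v_K.$$

We claim that every term of $v_K$ has height at most $K-1$. For terms with $n\le K-p$ this is automatic, since $k<p$. So work modulo those $\chi_n$.

By (1), we then have $c_{K-l}=\tau_{K-l}=\chi_{K-l}$, except when $K-l=n=K'p+r$ with $K'\ge1$ and $1\le r\le K_0$, where $K'=\lfloor K/p\rfloor$. In that case, with $n'=K'p-r$,
$$\tau_n=\chi_n+\chi_{n'},\qquad c_n=\tau_n+t\chi_{n'}.$$
If $n'>K-p$, the coefficient of $\chi_{n'}$ in $w_K-w_K^0$ is
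$$t^l+\frac{2t^{l+1}-2t^{l+2r+1}}{1-t}-t^{l+2r}=(1+t)^2\,t^l(1+t^2+\dots+t^{2r-2}).$$
The resulting terms of $v_K$ have height at most $n'+l+2r-2=K-2$. This proves the claim.

Now assume inductively that $\tilde w_K=w_K$. Directly from the definitions, $w^0_{K+1}=\chi_{K+1}+tw_K^0$ and
$$\theta(\vartheta w_K^0+t^K\alpha_0)=\chi_{K+1}+(1+t)^2\sum_{0\le2i<K}t^{2i}\chi_{K-1-2i}.$$
So (9) gives
$$\tilde w_{K+1}-w_{K+1}=(1+t)^2(\Gamma-\pi),\qquad \Gamma=\sum_{0\le2i<K}t^{2i}\chi_{K-1-2i}+tv_K+\theta\vartheta v_K-v_{K+1}.$$
The map $\theta\vartheta$ raises heights by at most one, so every term of $\Gamma$ has height at most $K$.

Suppose the left side is nonzero, with lowest degree $k$. By Lemma 8 and Proposition 3, it contains $t^k\chi_{K+1-k}$ with positive coefficient. The same then holds for $\Gamma-\pi$. But this term has height $K+1$, so it does not occur in $\Gamma$, and $\pi$ has nonnegative coefficients. This is a contradiction.

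Hence $\tilde w_{K+1}=w_{K+1}$, which completes the proof of Theorem B. ∎
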